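\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\im}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tO}{\tilde O}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\diag}{diag}

\title{Spectral Methods from Entrywise Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heterogeneous continuous multi-reference alignment asks us to recover several signals on the circle from a third moment that has been summed over the signals and averaged over all rotations. Moitra and Wein showed that $p^{\delta}$ Gaussian signals of dimension $p$ can be list-recovered to accuracy $\varepsilon$ in time $p^{O(1)/\varepsilon^4}$. Their proof applies the trace moment method to a network of nine copies of the input tensor.

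We give a short proof of their theorem using a different algorithm. We form matrices in which each entry is a product of three entries of the tensor in the Fourier basis. The noise in these matrices is a sum of rescaled Toeplitz matrices, so it is controlled by a scalar tail bound. The algorithm is deterministic and achieves vanishing error in a fixed polynomial time.
\end{abstract}

\section{Introduction}

Many learning algorithms estimate a moment tensor and then split it into rank-one terms. In the basic version of this task we are handed $\sum_{i=1}^r a_i^{\otimes 3}$ and must find the $a_i$. When the data have been scrambled by a continuous symmetry, each term is replaced by an average over a whole orbit:
\begin{equation}\label{eq:T}
T=\sum_{k=1}^K \mathbb{E}_g\big[(g\cdot\theta^k)^{\otimes 3}\big],\qquad \theta^1,\dots,\theta^K\in\mathbb{R}^p .
\end{equation}
There are now infinitely many rank-one terms, and the usual decomposition algorithms do not apply.

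The first case to understand is the one where $g$ is a uniformly random rotation of the circle, known as \emph{continuous multi-reference alignment} (continuous MRA). A single signal can be found one frequency at a time. The difficulty lies in the \emph{heterogeneous} case $K>1$, where every entry of $T$ mixes all of the signals. Moitra and Wein \cite{MW} proved that if the signals are Gaussian and $K\le p^\delta$, then one can efficiently produce a list that contains an approximation to each of them. They contract a ring of nine copies of $T$ with a random order-5 tensor, reweight the resulting $p^2\times p^2$ matrix, and bound its noise by counting labelings of a graph with $\Theta(\log p)$ vertices. We know of no other proof of their theorem.

In this paper we prove the theorem, in a somewhat stronger form, without tensor networks or trace moments. The idea is to look first for the \emph{shifted products} $(x_{a+t}\ol{x_a})_a$ of the Fourier coefficients $x_a$ of each signal. A rotation multiplies such a vector by a scalar, so it can be a singular vector of a matrix built from $T$ alone. One identity, equation \eqref{eq:identity} below, exhibits such a matrix. The signals are then reassembled from their shifted products by multiplying along short paths.

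\section{Orbit recovery over the circle}

\subsection{Problem statement}

We use the model of \cite{MW}. Let $p=2n$ and index the coordinates of $\mathbb{R}^p$ by $\pm1,\dots,\pm n$. An angle $g\in[0,2\pi)$ rotates the pair $(\theta_a,\theta_{-a})$ by $ag$, for $a=1,\dots,n$. The signals $\theta^1,\dots,\theta^K$ are independent $\mathcal{N}(0,I_p/p)$ vectors. The input is $\cT=T+E$, where $T$ is given by \eqref{eq:T} with $g$ uniform, and $E$ is an error tensor with small entries.

Define the rescaled Fourier coefficients
\[
x^k_{\pm a}=\sqrt n\,(\theta^k_a\pm\im\,\theta^k_{-a})\quad(1\le a\le n),\qquad x^k_0=0 .
\]
The $x^k_a$ with $a\ge1$ are independent standard complex Gaussians, so each $|x_a^k|^2$ is exponential with mean 1. We have $x^k_{-a}=\ol{x^k_a}$, and $g$ multiplies $x^k_a$ by $e^{\im ag}$. We identify $\mathbb{R}^p$ isometrically with $\mathbb{C}^n$ so that $\theta^k=x^k/\sqrt n$, where $x^k=(x^k_1,\dots,x^k_n)$.

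\subsection{The third moment}

Let $\xi_{\pm a}=\sqrt n\,(e_a\pm\im\, e_{-a})$ for $1\le a\le n$ and $\xi_0=0$, and view tensors as complex trilinear forms. For $a,b,b-a\in\{-n,\dots,n\}$, the phases introduced by $g$ cancel in
\begin{equation}\label{eq:B}
B(a,b):=T(\xi_a,\xi_{-b},\xi_{b-a})=\sum_{k=1}^K x^k_a\,\ol{x^k_b}\,x^k_{b-a}.
\end{equation}
This is the sum of the \emph{bispectra} of the signals. From the input we can compute $\cB(a,b):=\cT(\xi_a,\xi_{-b},\xi_{b-a})$. Each $\xi_a$ has $\ell_1$-norm at most $2\sqrt n$, so
\begin{equation}\label{eq:Berr}
|\cB(a,b)-B(a,b)|\le 8n^{3/2}\|E\|_\infty .
\end{equation}

\subsection{Efficient algorithms}

\subsubsection{Frequency marching}

For $K=1$, the bispectrum determines each Fourier phase from those of lower frequency; see \cite{BBMZS}. Recovering phases from the products $x_{a+t}\ol{x_a}$ is the Knox--Thompson method of speckle imaging \cite{KT}, whose extended version uses several shifts $t$. Aizenbud, Landa and Shkolnisky \cite{ALS} obtain these products as eigenvectors from fourth moments, in a model with one signal. Liu and Moitra \cite{LM} limit the accumulation of error by marching in long strides. This gives a quasi-polynomial algorithm over $\mathrm{SO}(3)$, which they extend to mixtures using higher moments. Our reassembly step is a variant of these ideas. Recent work of Weicht and Wein \cite{WW} treats dihedral and projected MRA, for one signal and a finite group.

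\subsubsection{Tensor decomposition and spectral methods}

Over a finite cyclic group, the moment tensors are finite sums of rank-one terms, and Jennrich's algorithm can be used \cite{PWBRS}. In that setting the bispectrum of one signal factors into diagonal and circulant matrices \cite{BBMZS}, which is the basis of the spectral method of Chen, Zehni and Zhao \cite{CZZ}. A Toeplitz analogue for second moments over $\mathrm{SO}(2)$ appears in \cite{DBS}. We use a factorization of the same kind for a \emph{product} of bispectra.

From \cite{MW} we take two ideas: multiplying copies of $T$ so that Fourier coefficients meet their conjugates, and breaking the rotational symmetry by guessing. Separating components by giving them distinct random weights is the principle behind Jennrich's algorithm. No result from any of these papers is used in our proof.

\section{Results and techniques}

\subsection{Notation}

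Throughout, $p$ is large, and \emph{high probability} means probability $1-o(1)$. The notation $\tO(\cdot)$ suppresses an absolute constant times a fixed power of $\log p$. We write $[m]=\{1,\dots,m\}$. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices, and $\|E\|_\infty$ is the largest absolute value of an entry of $E$. The phase of $w\in\mathbb{C}$ is $\ph(w)=w/|w|$, with $\ph(0)=1$.

\subsection{Main result}

\begin{theorem}[list recovery]\label{thm:main}
There is a deterministic polynomial-time algorithm that takes a tensor $\cT\in(\mathbb{R}^p)^{\otimes3}$ and returns $O(p^4)$ unit vectors in $\mathbb{R}^p$, with the following property. Let $K\le p^{1/40}$, let $\theta^1,\dots,\theta^K$ be independent $\mathcal{N}(0,I_p/p)$ vectors, and define $T$ by \eqref{eq:T}. With high probability, for every input $\cT=T+E$ with $\|E\|_\infty\le p^{-2}$ and every $k\in[K]$, some returned vector $\tau$ satisfies
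\[
\langle\tau,\theta^k\rangle^2\ge1-\tO(p^{-1/60}).
\]
\end{theorem}

The main theorem of \cite{MW} assumes $\|E\|_\infty\le K^{-8}p^{-4}/\mathrm{polylog}(p)$ and $K\le p^\delta$ for an unspecified constant $\delta>0$. (The proof in the arXiv version takes $\delta<1/50$.) It gives squared correlation $1-\varepsilon-o(1)$, with running time and list size $p^{O(1)/\varepsilon^4}$. Theorem~\ref{thm:main} implies this for every $\varepsilon\in(0,1)$ at once, and for $\varepsilon\ge1$ there is nothing to prove. We do not address the two questions left open in \cite{MW}, which are to prune the list and to reach $K\approx\sqrt p$.

\subsection{Summary of techniques}

The $k$th term of \eqref{eq:B} is a function of $a$, times a function of $b$, times a function of $h=b-a$. As a matrix, it therefore has the form
\[
\text{diagonal}\times\text{Toeplitz}\times\text{diagonal},
\]
and entrywise products preserve this form. Suppose an $n\times n$ Toeplitz matrix has nearly independent random values of mean $\mu$ on its diagonals. Then it is $\mu$ times the all-ones matrix, which has rank one and norm $n$, plus an error of norm about $\sqrt n$. So we want a product in which the mean is nonzero only when all factors come from the same signal.

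In $B(a+t,b+t+1)\,\ol{B(a,b)}$, the signals $k$ and $l$ contribute the Toeplitz factor $x^k_{h+1}\ol{x^l_h}$. We multiply by $B(h,h+1)=\sum_j x^j_1\,x^j_h\ol{x^j_{h+1}}$, which depends only on $h$. The Toeplitz factor now averages to about $x_1^k$ if $k=l$, and to about $0$ otherwise. What remains is a matrix of rank $K$ with distinct singular values proportional to $|x_1^k|$, whose left singular vectors are approximately the shifted products.

We learn these vectors to accuracy about $n^{-1/2}$, ignoring powers of $K$. With the three shifts $t\approx1,n^{1/3},n^{2/3}$, any two frequencies are only $O(n^{1/3})$ steps apart, so we can afford to add up the errors along a path. Four phases and a starting frequency remain unknown, and we enumerate them.

\section{Proof for continuous MRA}

\subsection{Preliminaries}

\subsubsection{Standard tools}

We use two textbook facts. The first is a consequence of Gaussian hypercontractivity.

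\begin{theorem}[{\cite[Theorem 6.7]{Janson}}]\label{thm:tail}
There is an absolute constant $c_0>0$ such that every real polynomial $f$ of degree at most $4$ in independent Gaussians satisfies
$\Pr\big[|f|>s\,(\mathbb{E}f^2)^{1/2}\big]\le\exp(-c_0\sqrt s)$ for all $s\ge2$.
\end{theorem}

The second is the Davis--Kahan--Wedin perturbation bound.

\begin{theorem}[\cite{DK,Wedin}]\label{thm:wedin}
Let $A,A'\in\mathbb{C}^{m\times m}$. Suppose the $k$th largest singular value of $A$ is at distance at least $\gamma>0$ from zero and from all the other singular values of $A$. Then the $k$th unit left singular vectors $q$ of $A$ and $q'$ of $A'$ satisfy $\|\omega q'-q\|\le O(\|A-A'\|/\gamma)$ for some $\omega\in\mathbb{C}$ with $|\omega|=1$.
\end{theorem}

\subsubsection{Concentration}

Assume from now on that $K\le p^{1/40}$. Set
\[
R=\lceil n^{1/3}\rceil,\qquad S=\{1,R,R^2\},\qquad m=n-R^2-1 .
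\]
For $0\le t\le R^2+1$ and $|a|\le m$, define the shifted products
\[
v^{kl}_t(a)=x^k_{a+t}\,\ol{x^l_a},\qquad v^k_t=v^{kk}_t .
\]
The next lemma contains all of the probability in the proof.

\begin{lemma}\label{lem:good}
With high probability, the following hold for all $j,k,l\in[K]$.
\begin{enumerate}
\item[(i)] $\max_a|x^k_a|\le\log n$ and $\|\theta^k\|^2\ge1-p^{-1/4}$.
\item[(ii)] For $1\le t\le R^2+1$, for $I=[m]$ or $I=\{1-m,\dots,m-1\}$, and for every $\zeta$ with $\zeta^{2m}=1$,
\[
\Big|\sum_{h\in I}\big(v^{kl}_t(h)\,\ol{v^j_t(h)}-\one_{j=k=l}\big)\,\zeta^h\Big|\le\sqrt n\log^3n .
\]
\item[(iii)] Any two of the numbers $0,|x^1_1|,\dots,|x^K_1|$ differ by at least $1/(K^2\log n)$.
\item[(iv)] $\sum_{a\in[m]}|v^k_t(a)|^{-2}\le Kn\log^3n$ for each $t\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\Pr[|x^k_a|>\log n]\le e^{-\log^2n}$, and $\|\theta^k\|^2$ has mean $1$ and variance $2/p$. Apply Chebyshev's inequality and a union bound.

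(ii) The $h$th summand has second moment $O(1)$ and involves only the frequencies $|h|$ and $|h+t|$. It shares a frequency with at most eight summands, so the sum has variance $O(n)$. Unless $h\in\{0,-t/2,-t\}$, the two frequencies are distinct and nonzero, and then
\[
\mathbb{E}\big[v^{kl}_t(h)\ol{v^j_t(h)}\big]=\mathbb{E}\big[x^k_{h+t}\ol{x^j_{h+t}}\big]\;\mathbb{E}\big[x^j_h\ol{x^l_h}\big]=\one_{j=k=l}.
\]
So the sum has mean $O(1)$. By Theorem~\ref{thm:tail}, applied to the real and imaginary parts, the bound fails with probability $n^{-\omega(1)}$. There are polynomially many choices of $j,k,l,t,I,\zeta$.

(iii) The $|x^k_1|$ are independent with density $2se^{-s^2}\le1$ on $s\ge0$. So each of the at most $K^2$ pairs fails with probability at most $2/(K^2\log n)$.

(iv) Let $X^k_a=\max(|x^k_a|^2,n^{-2})$ for $a\in[n]$. With probability at least $1-K/n$ we have $X^k_a=|x^k_a|^2$ for all $k$ and $a$. Also $\mathbb{E}[1/X^k_a]\le2+\int_{n^{-2}}^1ds/s=O(\log n)$. By independence, the sum of $1/(X^k_{a+t}X^k_a)$ over all $k\in[K]$, $t\in S$ and $a\in[m]$ has mean $O(Kn\log^2n)$. Apply Markov's inequality.
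\end{proof}

\subsection{Main technical theorem}

We now give the algorithm. Let $\Omega$ be the set of $\lceil\sqrt n\rceil$th roots of unity. For $a\le b$ in $[m]$, write $b-a=d_0+d_1R+d_2R^2$ in base $R$. The \emph{path} from $a$ to $b$ takes $d_0$ steps of length $1$, then $d_1$ steps of length $R$, then $d_2$ steps of length $R^2$. It stays in $[m]$ and has fewer than $3R$ steps.

\begin{enumerate}
\item For $t\in\{0\}\cup S$, form the $m\times m$ matrix
\begin{equation}\label{eq:M}
M_t(a,b)=\frac1m\,\cB(a+t,\,b+t+1)\;\ol{\cB(a,b)}\;\cB(b-a,\,b-a+1).
\end{equation}
For $t\in S$, let $w^k_t$ be the $k$th unit left singular vector of $M_t$.

\item For each positive integer $k\le p^{1/40}$, each $r\in[m]$ and each $\omega_0,\omega_1,\omega_R,\omega_{R^2}\in\Omega$, build a \emph{candidate} $y\in\mathbb{C}^n$ as follows. For $a\le b$ in $[m]$, let $F(a,b)$ be the product of $\ph(\omega_tw^k_t(s))$ over the steps $s\to s+t$ of the path from $a$ to $b$, and let $F(b,a)=\ol{F(a,b)}$. Set
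\[
\rho_b=|(M_0w^k_1)(b)|^{1/2},\qquad \phi_b=\omega_0F(r,b),\qquad y_b=\rho_b\,\phi_b\qquad(b\in[m]),
\]
and $y_b=0$ for $b>m$.

\item Return $y/\|y\|$, viewed as a vector in $\mathbb{R}^p$, for each nonzero candidate $y$.
\end{enumerate}

\begin{theorem}[main technical theorem]\label{thm:tech}
Suppose that (i)--(iv) of Lemma~\ref{lem:good} hold and that $\|E\|_\infty\le p^{-2}$. Then for every $k\in[K]$ there are a candidate $y$ and a real $c>0$ such that $\|cy-x^k\|^2\le\tO(K^6n^{5/6})$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are at most $p^{1/40}m|\Omega|^4=O(p^4)$ candidates. After three singular value decompositions,\footnote{It suffices to compute the singular vectors to accuracy $1/n$, since such an error is absorbed in Proposition~\ref{prop:separate}.} each takes polynomial time to build. By Lemma~\ref{lem:good}, Theorem~\ref{thm:tech} applies with high probability. Since $\theta^k=x^k/\sqrt n$, the squared distance from $\theta^k$ to the real span of $y$ is then $\tO(K^6n^{-1/6})\le\tO(p^{-1/60})$. By (i) this forces $y\ne0$, and $\tau=y/\|y\|$ satisfies
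\[
\langle\tau,\theta^k\rangle^2\ge\|\theta^k\|^2-\tO(p^{-1/60})\ge1-\tO(p^{-1/60}).\qedhere
\]
\end{proof}

It remains to prove Theorem~\ref{thm:tech}, whose hypotheses we now assume. They are symmetric in the signals, so we may relabel to have $|x^1_1|>\dots>|x^K_1|$.

\subsection{Signal and noise terms}

We first show that $M_t$ is close to a matrix of rank at most $K$. Let
\[
u^k_t=\frac1{\sqrt m}\big(v^k_t(1),\dots,v^k_t(m)\big)^\top,
\]
let $U_t$ be the $m\times K$ matrix with columns $u^1_t,\dots,u^K_t$, and let $\Lambda=\diag(x^1_1,\dots,x^K_1)$.

\begin{proposition}\label{prop:lowrank}
For $t\in\{0\}\cup S$, we have $\|M_t-U_t\Lambda U_{t+1}^*\|\le\tO(K^3/\sqrt n)$.
\end{proposition}

\begin{proof}
We have $|B(a,b)|\le K\log^3n$ by (i), and $|\cB(a,b)-B(a,b)|\le2/\sqrt n$ by \eqref{eq:Berr}. Replacing $\cB$ by $B$ in \eqref{eq:M} thus changes each entry by $\frac1m\tO(K^2/\sqrt n)$, and changes the matrix by $\tO(K^2/\sqrt n)$ in norm. So we may assume $\cB=B$.

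Write $h=b-a$ and expand the three factors using \eqref{eq:B}:
\begin{align*}
m\,M_t(a,b)&=\sum_{j,k,l}\big(x^k_{a+t}\,\ol{x^k_{b+t+1}}\,x^k_{h+1}\big)\big(\ol{x^l_a}\,x^l_b\,\ol{x^l_h}\big)\big(x^j_h\,\ol{x^j_{h+1}}\,x^j_1\big)\\
&=\sum_{j,k,l}x^j_1\cdot v^{kl}_t(a)\cdot v^{kl}_1(h)\,\ol{v^j_1(h)}\cdot\ol{v^{kl}_{t+1}(b)} .
\end{align*}
In matrix form, this says
\begin{equation}\label{eq:identity}
M_t=\frac1m\sum_{j,k,l}x^j_1\;D^{kl}_t\;Y^{jkl}\;(D^{kl}_{t+1})^*,
\end{equation}
where $D^{kl}_t=\diag(v^{kl}_t(1),\dots,v^{kl}_t(m))$ and $Y^{jkl}(a,b)=v^{kl}_1(b-a)\,\ol{v^j_1(b-a)}$.

Any $m\times m$ Toeplitz matrix with entries $\psi(b-a)$ is a submatrix of the $2m\times2m$ circulant matrix obtained by setting $\psi(m)=0$ and reading $b-a$ modulo $2m$. That circulant is normal, and its eigenvalues are $\sum_{|h|<m}\psi(h)\zeta^h$ for $\zeta^{2m}=1$. Hence (ii) gives
\[
\|Y^{jkl}-\one_{j=k=l}\,J\|\le\sqrt n\log^3n,
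\]
where $J$ is the all-ones matrix. By (i), the other factors in each term of \eqref{eq:identity} have norm $\tO(1)$. Replacing every $Y^{jkl}$ by $\one_{j=k=l}\,J$ therefore changes $M_t$ by $\tO(K^3/\sqrt n)$, and leaves
\[
\frac1m\sum_kx^k_1\,D^{kk}_t\,J\,(D^{kk}_{t+1})^*=\sum_kx^k_1\,u^k_t(u^k_{t+1})^*=U_t\Lambda U_{t+1}^*.\qedhere
\]
\end{proof}

\subsection{Separating the signals}

Next we show that each of the top $K$ singular vectors belongs to one signal.

\begin{proposition}\label{prop:separate}
For $k\in[K]$ and $t\in S$, there is $\omega_t\in\Omega$ with $\|\omega_tw^k_t-u^k_t\|\le\tO(K^5/\sqrt n)$.
\end{proposition}

\begin{proof}
Taking $l=k$, $I=[m]$ and $\zeta=1$ in (ii) bounds each entry of $U_s^*U_s-I_K$ by $\tO(1/\sqrt n)$. Thus
\begin{equation}\label{eq:gram}
\|U_s^*U_s-I_K\|\le\tO(K/\sqrt n)\qquad(1\le s\le R^2+1).
\end{equation}
Replacing the singular values of $U_s$ by $1$ gives a matrix $Q_s$ with orthonormal columns and $\|Q_s-U_s\|\le\tO(K/\sqrt n)$. By Proposition~\ref{prop:lowrank} and (i),
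\[
\|M_t-Q_t\Lambda Q_{t+1}^*\|\le\tO(K^3/\sqrt n).
\]
The nonzero singular values of $Q_t\Lambda Q_{t+1}^*$ are $|x^1_1|>\dots>|x^K_1|$, and the columns of $Q_t$ are corresponding left singular vectors. By (iii), Theorem~\ref{thm:wedin} applies with $\gamma=1/(K^2\log n)$. This gives the claim for some $\omega_t$ of modulus 1, and rounding $\omega_t$ to $\Omega$ costs $O(1/\sqrt n)$.
\end{proof}

For the rest of the proof, fix $k\in[K]$ and these values of $\omega_1,\omega_R,\omega_{R^2}$.

\subsection{Magnitudes}

The entries of $u^k_0$ are $|x^k_b|^2/\sqrt m$, so the matrix $M_0$ supplies the magnitudes.

\begin{proposition}\label{prop:mag}
There is $c>0$ such that $\sum_{b\in[m]}(c\rho_b-|x^k_b|)^2\le\tO(K^8\sqrt n)$.
\end{proposition}

\begin{proof}
Let $w=\omega_1w^k_1$. By Proposition~\ref{prop:separate} and \eqref{eq:gram}, $\|U_1^*w-e_k\|\le\tO(K^5/\sqrt n)$. By (i), $\|U_0\Lambda\|\le\sqrt K\log^3n$. With Proposition~\ref{prop:lowrank}, these give
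\[
\|M_0w-x^k_1u^k_0\|\le\|M_0-U_0\Lambda U_1^*\|+\|U_0\Lambda\|\,\|U_1^*w-e_k\|\le\tO(K^6/\sqrt n).
\]
Take absolute values entrywise and multiply by $c^2:=\sqrt m/|x^k_1|$, which is $\tO(K^2\sqrt n)$ by (iii). We find that the vector $(c^2\rho_b^2-|x^k_b|^2)_{b\in[m]}$ has Euclidean norm $\tO(K^8)$, and hence $\ell_1$-norm $\tO(K^8\sqrt n)$. Finally, $(\alpha-\beta)^2\le|\alpha^2-\beta^2|$ for $\alpha,\beta\ge0$.
\end{proof}

\subsection{Phases}

Let $z_a=\ph(x^k_a)$. We show that marching from a suitable starting frequency $r$ gets most of these phases nearly right.

\begin{proposition}\label{prop:phase}
There are $r\in[m]$ and $\omega_0\in\Omega$ such that $\sum_{b\in[m]}|\phi_b-z_b|\le\tO(K^6n^{5/6})$.
\end{proposition}

\begin{proof}
For $t\in S$ and $s\in[m]$, the error of the step $s\to s+t$ is
\[
\eta_t(s)=\big|\ph(\omega_tw^k_t(s))-z_{s+t}\ol{z_s}\big|.
\]
Note that $z_{s+t}\ol{z_s}=\ph(u^k_t(s))$, and that $|\ph(\alpha)-\ph(\beta)|\le2|\alpha-\beta|/|\beta|$ whenever $\beta\ne0$. By Cauchy--Schwarz, Proposition~\ref{prop:separate} and (iv),
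\begin{equation}\label{eq:steps}
\sum_{s\in[m]}\eta_t(s)\le2\,\|\omega_tw^k_t-u^k_t\|\,\Big(m\sum_{s\in[m]}|v^k_t(s)|^{-2}\Big)^{1/2}\le\tO(K^6\sqrt n).
\end{equation}

Fix $0\le h<m$. The $i$th step of the path from $a$ to $a+h$ starts at $a+s_i$ and has length $t_i$, where $s_i$ and $t_i$ depend on $h$ but not on $a$. Along the path, the true values $z_{s+t}\ol{z_s}$ multiply to $z_{a+h}\ol{z_a}$. All factors have modulus 1, so
\[
|F(a,a+h)-z_{a+h}\ol{z_a}|\le\sum_i\eta_{t_i}(a+s_i).
\]
Sum this over $a\in[m-h]$. There are fewer than $3R$ values of $i$, and each contributes at most the sum in \eqref{eq:steps}. Summing also over $h$, and using $F(b,a)=\ol{F(a,b)}$, we get
\[
\frac1m\sum_{a\in[m]}\sum_{b\in[m]}|F(a,b)-z_b\ol{z_a}|\le6R\cdot\tO(K^6\sqrt n)=\tO(K^6n^{5/6}).
\]
Hence some $r\in[m]$ has $\sum_b|z_rF(r,b)-z_b|\le\tO(K^6n^{5/6})$. Replacing $z_r$ by the nearest $\omega_0\in\Omega$ adds $O(\sqrt n)$.
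\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Let $y$ be the candidate with the values of $k,r,\omega_0,\omega_1,\omega_R,\omega_{R^2}$ chosen above, and take $c$ from Proposition~\ref{prop:mag}. For $b\in[m]$,
\[
cy_b-x^k_b=(c\rho_b-|x^k_b|)\,\phi_b+|x^k_b|\,(\phi_b-z_b).
\]
Since $|x^k_b|\le\log n$ and $|\phi_b-z_b|\le2$, Propositions~\ref{prop:mag} and~\ref{prop:phase} give
\begin{align*}
\|cy-x^k\|^2&\le2\sum_{b\in[m]}(c\rho_b-|x^k_b|)^2+4\log^2n\sum_{b\in[m]}|\phi_b-z_b|+(n-m)\log^2n\\
&\le\tO\big(K^8n^{1/2}+K^6n^{5/6}+n^{2/3}\big).
\end{align*}
The middle term dominates because $K\le p^{1/40}$.
\end{proof}

\end{document}
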